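\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\init}{in}

\addtocounter{section}{-1}

\title{On phylogenetic trees -- mutations and common limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\ \ Buczy\'nska and Wi\'sniewski proved that
the binary symmetric models of all 3-valent trees with $n$ leaves lie
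in one connected component of the Hilbert scheme. We give a short
elementary proof. An inner edge of a tree can be placed in three ways,
and the 1-parameter group attached to any one of them degenerates the
models of the other two to the same scheme. We also give direct proofs
of their other results: the models are Gorenstein terminal Fano
varieties of index 4 with a small resolution, and their Hilbert
polynomial is given by an explicit formula.

\tableofcontents

\section{Introduction}

A two-state symmetric Markov process on a 3-valent tree $\T$ with $n$
leaves gives rise to a projective toric variety $X(\T)$ in
$\PP^{2^{n-1}-1}$. Its equations depend on the shape of the tree.
Nevertheless, Buczy\'nska and Wi\'sniewski \cite{bw} discovered that
for fixed $n$ all these varieties are deformation equivalent in the
ambient projective space. The purpose of this note is to give a simpler
proof of that theorem, \ref{main}. We reprove the second main result of
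\cite{bw} too, \ref{fano}, according to which $X(\T)$ is a Fano variety
of index 4 with Gorenstein terminal singularities.

As in \cite{bw}, it is enough to compare two trees which differ by a
mutation of one edge. There this is done by deforming the model of a
tree with four leaves and carrying the family over to larger trees by a
GIT quotient. Unimodular covers of fiber products of polytopes identify
the quotient, and a Cohen--Macaulay argument gives flatness.
Buczy\'nska \cite{bu} extended this method to graphs. Sturmfels and Xu
\cite{sx}, using sagbi bases of Cox rings, and Manon \cite{manon},
using conformal blocks, obtained the models as degenerations of
non-toric varieties. These deeper methods place the models even in one
irreducible component of the Hilbert scheme. That was left as a
question in \cite{bw}, and we do not reprove it.

We look for a common degeneration of the two models instead of a common
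deformation. Two trees related by a mutation belong to a triple, and
the new edge of the {\em third} tree defines a weight on the
coordinates. With respect to this weight the two ideals have the same
initial ideal, \ref{key}. The proof consists of one inequality and one
exchange between two factors of a monomial. It needs no polytopes,
normality, quotients or generators of the ideals. The only theorem it
quotes is the flatness of the degeneration to an initial ideal.

The closest earlier work is combinatorial. The piecewise linear formula
(\ref{shift}), which comes out at the end of our argument, is the
weighted nearest neighbor interchange of Fernandes, de Pina, Ram\'irez
Alfons\'in and Robins \cite{fprr}, who attribute the bijection to
Wakabayashi \cite{wa}. They use it to compare Ehrhart functions. To
pass from such a map to deformations one could prove normality and then
invoke Hartshorne's connectedness theorem \cite{ha}, or use Ilten's
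families attached to mutations of polytopes \cite{ilten}. For the
mutations relevant here see \cite{bgm1}. Proposition \ref{key}, which
we have not seen elsewhere, makes these tools unnecessary. The idea of
comparing two toric ideals through shared standard monomials occurs in
the wall-crossing of Escobar and Harada \cite{eh}, where both ideals
are known from the start to be degenerations of a single one.

The note has three sections. In the first we derive the monomial
parametrization of the model from its definition. The second contains
the whole proof of deformation equivalence. The third treats the
singularities, the canonical divisor and the Hilbert polynomial. We
keep much of the vocabulary of \cite{bw} but assume none of its
results.

\subsection{Notation}

\renewcommand{\labelitemi}{$\circ$}
\begin{itemize}
\item Varieties and schemes are defined over $\C$.
\item Every tree is 3-valent, with the set of leaves
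$\cL=\{1,\dots,n\}$, where $n\geq 3$. Its other $n-2$ vertices are
called nodes. Its set of $2n-3$ edges is $\E$. An edge containing a
leaf is a petiole, and the other edges are inner.
\item Removing an edge divides $\cL$ into two sets, the {\em sides} of
that edge.
\end{itemize}

\section{Preliminaries: the model of a tree.}

{\bf Summary:} In suitable coordinates, which do not depend on the
tree, the model is parametrized by monomials. Each edge gives a grading
of the coordinate ring, and these gradings determine the ideal.

\subsection{Networks and sockets.}

\begin{defin}
To each edge $e$ of $\T$ attach a matrix
$A^e=\left[\begin{smallmatrix}a_e&b_e\\ b_e&a_e\end{smallmatrix}\right]$
with rows and columns indexed by $0,1$. For $\sigma:\cL\to\{0,1\}$ put
$$
P_\sigma=\sum_\tau\ \prod_{e=\{v,v'\}}A^e_{\tau(v)\tau(v')},
$$
where $\tau$ runs over the extensions of $\sigma$ to all vertices. The
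{\em model} $X(\T)$ is the closure of the set of points
$[P_\sigma]\in\PP((\C^2)^{\otimes n})$ obtained in this way.
\end{defin}

A {\em network} is a set $\Gamma\subset\E$ which contains an even
number of the edges at each node. A {\em socket} is a set
$\kappa\subset\cL$ of even cardinality. Let $\kappa$ be the set of
leaves whose petioles belong to a network $\Gamma$, and let $A$ be a
side of an edge $e$. Adding up the $\Gamma$-valencies of all vertices
on that side of $e$ we find that
\begin{equation}\label{parity}
e\in\Gamma\quad\Longleftrightarrow\quad|\kappa\cap A|\text{ is odd}.
\end{equation}
This holds for both sides, so $\kappa$ is a socket. Conversely, for any
socket $\kappa$ the rule (\ref{parity}) defines a network
$\Gamma_\kappa$, because the three branches at a node partition $\cL$.
Thus networks and sockets are in bijection.

The vectors $\big((-1)^{\sum_{i\in\kappa}\sigma(i)}\big)_\sigma$, for
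all sockets $\kappa$, form a basis of the space of tensors invariant
under exchanging $0$ and $1$ at all leaves at once. Let
$\PP=\PP^{2^{n-1}-1}$ be the projectivization of this space, which is
called $\PP(W^\rho_\cL)$ in \cite{bw}. Let $x_\kappa$ be the
coordinates in this basis. The next lemma is the well known Fourier
transform, see \cite{es}, \cite{ss}.

\begin{lemma}\label{fourier}
The model $X(\T)$ is the closure of the image of the map
$(\C^*)^\E\to\PP$ given by $x_\kappa=\prod_{e\in\Gamma_\kappa}t_e$.
\end{lemma}

\begin{proof}
Write $A^e_{ij}=s_e+(-1)^{i+j}t_e$ and expand the product in $P_\sigma$
as a sum over the sets $\Gamma\subset\E$ on which $t_e$ is chosen.
Summing over the value of $\tau$ at a node doubles the term of $\Gamma$
if $\Gamma$ has even valency there, and kills it otherwise. Hence
$$
P_\sigma=2^{n-2}\sum_\kappa(-1)^{\sum_{i\in\kappa}\sigma(i)}
\prod_{e\in\Gamma_\kappa}t_e\prod_{e\notin\Gamma_\kappa}s_e .
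$$
This is homogeneous in each pair $(s_e,t_e)$, so taking $s_e=1$ and
$t_e\ne0$ does not change the closure of the image.
\end{proof}

\subsection{Weights and the ideal.}

\begin{notation}
A set $A\subset\cL$ defines a weight $w_A$ on the ring
$R=\C[x_\kappa]$. We set $w_A(x_\kappa)=1$ if $|\kappa\cap A|$ is odd
and $w_A(x_\kappa)=0$ otherwise. The weight of a monomial is the sum,
in $\Z$, of the weights of its factors. Since
$w_A=w_{\cL\setminus A}$, both sides of an edge $e$ give the same
weight, denoted $w_e$. The {\em $\T$-degree} of a monomial $m$ is the
vector $\big(\deg m,\,(w_e(m))_{e\in\E}\big)$.
\end{notation}

Let $I(\T)\subset R$ be the homogeneous ideal of $X(\T)$. By
(\ref{parity}) the map of \ref{fourier} pulls $m$ back to
$\prod_e t_e^{w_e(m)}$. This gives the following.

\begin{cor}\label{ideal}
A polynomial belongs to $I(\T)$ if and only if, in each $\T$-degree,
its coefficients add up to zero.
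\end{cor}

\section{Mutations and degenerations.}

{\bf Summary:} Any two trees are joined by a chain of mutations, and
the models of two consecutive trees in the chain have a common flat
limit.

\subsection{Mutation of a tree.}

\begin{defin}\label{mutation}
Take an inner edge of a tree. The four edges adjacent to it lead to
four branches, whose sets of leaves $A_1,\dots,A_4$ partition $\cL$.
The branches can be attached in pairs to the ends of the inner edge in
three ways:
$$
\T_{12}:\ (A_1A_2)(A_3A_4),\qquad
\T_{13}:\ (A_1A_3)(A_2A_4),\qquad
\T_{14}:\ (A_1A_4)(A_2A_3).
$$
Passing from one of these trees to another is a {\em mutation}.
\end{defin}

We write $w_i=w_{A_i}$ and $w_{1j}=w_{A_1\cup A_j}$. The middle edge of
$\T_{1j}$ has weight $w_{1j}$. The weights of all other edges,
$w_1,\dots,w_4$ among them, are common to the three trees. The
following fact goes back to Robinson \cite{ro}.

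\begin{lemma}\label{connected}
Any two trees with the set of leaves $\cL$ are joined by a chain of
mutations.
\end{lemma}

\begin{proof}
For $n=3$ there is only one tree. For $n>3$ a tree arises from a tree
with leaves $1,\dots,n-1$ by attaching the petiole of $n$ to the middle
of an edge. Moving the point of attachment to an adjacent edge is a
mutation, so we can move it to the petiole of $n-1$. From then on we
treat the pair $n-1,\,n$ as a single leaf and use induction.
\end{proof}

\subsection{Limit of a model.}\label{sect-limit}

Fix an integral weight $w$ on $R$. For $f\in R$ let $\init_w f$ be the
sum of the terms of $f$ of highest weight. For a homogeneous ideal $I$
let $\init_w I$ be the ideal spanned by all $\init_w f$ with $f\in I$.
We use the following standard fact, \cite[Thm.~15.17]{eisenbud}: {\em
there is a closed subscheme of $\PP\times\mathbb A^1$, flat over
$\mathbb A^1$, whose fibers over $1$ and $0$ are defined by $I$ and
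$\init_w I$, respectively.} Its fibers over $\C^*$ are the translates
of the fiber over $1$ by the 1-parameter group with weights $w$.

Call a monomial {\em $\T$-minimal} if it has the least weight $w$ among
the monomials of its $\T$-degree.

\begin{lemma}\label{limit}
The ideal $\init_w I(\T)$ is spanned by the monomials which are not
$\T$-minimal and by the differences of $\T$-minimal monomials of equal
$\T$-degree.
\end{lemma}

\begin{proof}
Each of these is $\init_w(m-m')$, where $m'$ is a $\T$-minimal monomial
of the same $\T$-degree as $m$. Conversely, let $f\in I(\T)$ and
suppose that $\init_w f$ contains a $\T$-minimal monomial. Then all
terms of $f$ of that $\T$-degree are $\T$-minimal and occur in
$\init_w f$. By \ref{ideal} their coefficients add up to zero.
\end{proof}

\subsection{Two models with one limit.}

\begin{ex}
Let $n=4$ and $A_i=\{i\}$, and write sockets as binary sequences. The
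models are intersections of two quadrics in $\PP^7$:
$$
\begin{array}{lll}
X(\T_{12}):& x_{1100}x_{0011}=x_{0000}x_{1111},&
x_{1010}x_{0101}=x_{1001}x_{0110},\\[2pt]
X(\T_{13}):& x_{1100}x_{0011}=x_{1001}x_{0110},&
x_{1010}x_{0101}=x_{0000}x_{1111}.
\end{array}
$$
The weight $w_{14}$ is $2$ on the left hand sides and $0$ on the right
hand sides. So both models degenerate to
$x_{1100}x_{0011}=x_{1010}x_{0101}=0$.
\end{ex}

The same happens for every mutation of every tree.

\begin{prop}\label{key}
In the situation of \ref{mutation}, for $w=w_{14}$ we have
$$\init_w I(\T_{12})=\init_w I(\T_{13}).$$
\end{prop}

\begin{proof}
The {\em type} of a variable is the sequence of its weights
$w_1,\dots,w_4$. There are eight types, and they determine the three
middle weights:
$$
\begin{array}{c|cccc}
&0000,\ 1111&1001,\ 0110&1100,\ 0011&1010,\ 0101\\ \hline
w_{12}&0&1&0&1\\
w_{13}&0&1&1&0\\
w_{14}&0&0&1&1
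\end{array}
$$
Let a monomial have $p,\,p',\,q,\,q'$ factors of types $1100$, $0011$,
$1010$, $0101$, respectively. Call it {\em reduced} if $pp'=qq'=0$. By
inspection of the eight types,
$$
p-p'=\tfrac12(w_1+w_2-w_3-w_4),\qquad
q-q'=\tfrac12(w_1-w_2+w_3-w_4).
$$
We denote these numbers by $\alpha$ and $\beta$. They are determined by
the $\T_{12}$-degree of the monomial, and also by its $\T_{13}$-degree.

We claim that a monomial is $\T_{12}$-minimal if and only if it is
reduced. Indeed,
$$w_{14}=p+p'+q+q'\ \geq\ |\alpha|+|\beta|,$$
with equality for reduced monomials, which are therefore minimal. A
monomial which is not reduced has two factors $x_\kappa,\,x_\lambda$ of
types $1100,\,0011$ or of types $1010,\,0101$. Exchange the parts of
$\kappa$ and $\lambda$ lying in $A_3\cup A_4$. We get two sockets of
types $1111,\,0000$ or $1001,\,0110$, so $w_{14}$ drops by $2$. Every
edge of $\T_{12}$ has a side contained in $A_1\cup A_2$ or in
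$A_3\cup A_4$, so its weights on the two factors are either kept or
swapped. Thus the $\T_{12}$-degree is unchanged, and the monomial was
not minimal. This proves the claim.

Interchanging $A_2$ and $A_3$ preserves $w_{14}$ and the notion of a
reduced monomial. So the $\T_{13}$-minimal monomials are the reduced
ones too. Finally, for a reduced monomial the table gives
\begin{equation}\label{shift}
w_{13}-w_{12}=(p+p')-(q+q')=|\alpha|-|\beta| .
\end{equation}
Hence two reduced monomials have equal $\T_{12}$-degrees if and only if
they have equal $\T_{13}$-degrees. By \ref{limit} the two initial
ideals have the same spanning set.
\end{proof}

\begin{thm}\label{main}
The models of all 3-valent trees with $n$ leaves lie in the same
connected component of the Hilbert scheme of $\PP$.
\end{thm}

\begin{proof}
By \ref{connected} it is enough to consider two trees related by a
mutation. Number the branches so that these are $\T_{12}$ and
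$\T_{13}$. The flat families of section \ref{sect-limit} give two
morphisms from $\mathbb A^1$ to the Hilbert scheme. They send $1$ to
$X(\T_{12})$ and $X(\T_{13})$, respectively, and by \ref{key} they send
$0$ to the same point.
\end{proof}

\section{Toric geometry of the model.}

{\bf Summary:} The polytope of a tree is built from a tetrahedron by
adding one rectangle for each further node. Enlarging the rectangles,
so that they never collapse, gives a small resolution. The center of
the polytope gives the canonical divisor.

\subsection{The polytope.}

We use the following textbook facts, see \cite{cls}. A full-dimensional
lattice polytope $\Delta$ in a lattice $M$ defines a normal
Cohen--Macaulay toric variety
$X=\operatorname{Proj}\bigoplus_d\C[d\Delta\cap M]$, whose fan is the
normal fan of $\Delta$. The facets correspond to the invariant prime
divisors, and the sum of these divisors is $-K_X$. A point of
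$d\Delta\cap M$ gives a section of $\cO_X(d)$, whose order along each
of them is the lattice distance from the point to the respective facet
of $d\Delta$. A refinement of the fan whose maximal cones are spanned
by bases of the dual lattice gives a resolution of singularities, which
is small if it has no new rays.

\begin{notation}
Let $M\subset\Z^\E$ be the lattice of vectors $u$ whose three
coordinates at each node have an even sum, and let $N$ be its dual. A
node $v$ with edges $e,f,g$ has four linear forms in
$(d,u)\in\R\times\R^\E$, all integral on $\Z\times M$:
$$
\ell_v=d-\tfrac12(u_e+u_f+u_g),\qquad
\ell_{v,e}=\tfrac12(u_f+u_g-u_e),
$$
and similarly $\ell_{v,f}$ and $\ell_{v,g}$. They satisfy
\begin{equation}\label{sums}
\ell_{v,f}+\ell_{v,g}=u_e,\qquad \ell_v+\ell_{v,e}=d-u_e .
\end{equation}
Let $\Delta$ be the set of $u$ such that $\ell(1,u)\geq0$ for all
$4(n-2)$ forms $\ell$. By (\ref{sums}) it lies in the cube $[0,1]^\E$.

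Number the nodes $v_0,\dots,v_{n-3}$ so that each $v_k$ with $k\geq1$
is joined to an earlier node by an edge $e_k$. Let $e_0$ be any edge at
$v_0$. The other two edges at $v_k$, called $f_k$ and $g_k$, contain no
earlier node.
\end{notation}

\begin{lemma}\label{facets}
The polytope $\Delta$ has dimension $2n-3$, and each of the forms
$\ell$ defines a different facet of it.
\end{lemma}

\begin{proof}
At the center $c=(\frac12,\dots,\frac12)$ of the cube all the functions
$\ell(1,\cdot)$ are equal to $\frac14$. Their gradients are distinct
vectors of the same Euclidean length, cf.~\cite{bgm2}. So their zero
hyperplanes are tangent to one sphere around $c$, at distinct points.
At each of these points one form vanishes and the others are positive.
\end{proof}

\begin{lemma}\label{normal}
The $\T$-degrees of monomials are exactly the pairs $(d,u)$ with
$u\in d\Delta\cap M$. Consequently $X(\T)$, with its bundle $\cO(1)$,
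is the toric variety of the lattice polytope $\Delta$.
\end{lemma}

\begin{proof}
The $\T$-degree of $x_\kappa$ is $(1,u)$, where $u\in\Delta\cap M$ is
the characteristic vector of $\Gamma_\kappa$. This gives one inclusion.

Conversely, given $u\in d\Delta\cap M$, we build $d$ networks which use
each edge $e$ exactly $u_e$ times. Start with $d$ empty sets and put
$e_0$ into $u_{e_0}$ of them. Then visit the nodes in order. At $v=v_k$
the edge $e=e_k$ is already distributed, and by (\ref{sums}) we can
distribute $f=f_k$ and $g=g_k$ as follows. Among the $u_e$ sets
containing $e$, add $f$ to $\ell_{v,g}$ of them and $g$ to the
remaining $\ell_{v,f}$. Among the other $d-u_e$ sets, add both $f$ and
$g$ to $\ell_{v,e}$ of them. Now every set has even valency at $v$, the
edge $f$ is used $\ell_{v,g}+\ell_{v,e}=u_f$ times, and likewise $g$ is
used $u_g$ times.

In particular each rational point of $\Delta$ is an average of
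networks, so $\Delta$ is a lattice polytope. By \ref{ideal} we have
$R/I(\T)=\bigoplus_d\C[d\Delta\cap M]$.
\end{proof}

\subsection{Small resolution, canonical divisor.}

In \cite{bw} each cone of the fan is subdivided, one node at a time. We
also proceed node by node, but we resolve the whole variety at once by
moving the facets of $\Delta$. Similar small resolutions are known for
toric degenerations of flag varieties \cite{bcks}.

\begin{const}\label{tower}
For $\varepsilon\in\{0,1\}$ define $\Delta_\varepsilon$ by requiring
$\ell(1,u)\geq-\varepsilon k$ for every $k$ and each of the four forms
$\ell$ of the node $v_k$. Thus $\Delta_0=\Delta$. As coordinates take
the three forms $\ell_{v_0,e_0},\,\ell_{v_0,f_0},\,\ell_{v_0,g_0}$,
followed by $y_k=\ell_{v_k,f_k}$ and $z_k=\ell_{v_k,e_k}$ for
$k=1,\dots,n-3$. They form a basis of $N$. Indeed, $u$ is recovered
from them by (\ref{sums}) at $v_0$ and then by
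$$u_{g_k}=y_k+z_k,\qquad u_{f_k}=u_{e_k}-y_k+z_k,$$
and for integral coordinates these formulas give a point of $M$. They
also show that $u_{e_k}$ is an integral combination of the coordinates
preceding $y_k$.

The inequalities of $\Delta_\varepsilon$ now say that the first three
coordinates lie in the standard unit tetrahedron and that, for
$k\geq1$,
\begin{equation}\label{box}
-\varepsilon k\leq y_k\leq u_{e_k}+\varepsilon k,\qquad
-\varepsilon k\leq z_k\leq 1-u_{e_k}+\varepsilon k .
\end{equation}
Let $v_j$, with $j<k$, be the other end of $e_k$. By (\ref{sums}) the
inequalities at $v_j$ give
$-2\varepsilon j\leq u_{e_k}\leq1+2\varepsilon j$. Hence, whenever the
earlier inequalities hold, both intervals in (\ref{box}) are nonempty
and have length at least $2\varepsilon$.
\end{const}

\begin{lemma}\label{small}
The normal fan of $\Delta_1$ defines a small resolution of $X(\T)$. The
gradients of the functions $\ell(1,\cdot)$ are primitive in $N$.
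\end{lemma}

\begin{proof}
By a {\em choice} we mean three of the four inequalities of the
tetrahedron together with one end of each interval (\ref{box}). The
$2n-3$ gradients of a choice form a basis of $N$: their matrix is block
triangular, with a unimodular $3\times3$ block followed by entries
$\pm1$ on the diagonal. Every form occurs in some choice, so its
gradient is primitive.

For $\varepsilon=1$ the intervals have positive length, so the
inequalities which are equalities at a given point of $\Delta_1$ are
part of a choice. At a vertex there are at least $2n-3$ of them, so
they are exactly a choice. Thus the normal cone of the vertex is
spanned by a basis of $N$.

For $\varepsilon=0$ the intervals are still nonempty. So the same
choice, solved coordinate by coordinate, gives a point of $\Delta$ at
which the chosen forms vanish. The normal cone of $\Delta$ at this
point contains the previous cone. Therefore the normal fan of
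$\Delta_1$ refines that of $\Delta$, and by \ref{facets} it has no new
rays.
\end{proof}

\begin{thm}\label{fano}
The model $X=X(\T)$ of a 3-valent tree has Gorenstein terminal
singularities and admits a small resolution. It is a Fano variety of
index 4, with $\cO_X(-K_X)\cong\cO_X(4)$.
\end{thm}

\begin{proof}
The point $4c=(2,\dots,2)$ lies in $M$, and $\ell(4,4c)=1$ for every
form $\ell$. By \ref{facets} and \ref{small} it has lattice distance
one from every facet of $4\Delta$. So the corresponding section of
$\cO_X(4)$ has divisor $-K_X$, and $X$ is Gorenstein and Fano. An edge
of $\Delta$ joins two vertices of the unit cube, so it has lattice
length one and gives a line on $X$. Hence the index is exactly 4.

Let $\pi:X'\to X$ be the resolution of \ref{small}. Since it is small,
$K_{X'}=\pi^*K_X$, and every divisor exceptional over $X$ is
exceptional over the smooth variety $X'$. Such a divisor has positive
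discrepancy, so $X$ is terminal.
\end{proof}

\subsection{Hilbert polynomial.}

Fix $d\geq0$ and a leaf of $\T$. For $0\leq a\leq d$ let $h_a$ be the
number of points of $d\Delta\cap M$ with coordinate $a$ on the petiole
of this leaf. Let $\mathbf 1\in\Z^{d+1}$ be the column of ones, and let
$B$ be the matrix with entries
$$B_{ab}=1+\min(a,\,b,\,d-a,\,d-b),\qquad 0\leq a,b\leq d .$$
Multiplication by $B$ is the operation $f\mapsto f\star1$ of \cite{bw},
so their formula for the relative Ehrhart function reads as follows.

\begin{cor}\label{hilbert}
For any tree with $n$ leaves and any of its leaves we have
$(h_a)=B^{n-2}\mathbf 1$. The Hilbert function of $X(\T)$ in degree $d$
is the sum of the entries of $B^{n-2}$.
\end{cor}

\begin{proof}
By \ref{normal} the numbers $h_a$ count $\T$-degrees. In the proof of
\ref{key} the reduced monomials give a bijection between
$\T_{12}$-degrees and $\T_{13}$-degrees, which changes only the weight
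of the middle edge. So by \ref{connected} we may assume that all $n-2$
nodes lie on one path, which runs from the chosen leaf to another leaf.
Suppose that two consecutive edges of this path have coordinates $a$
and $b$. The coordinate of the petiole between them can then be any
integer of the parity of $a+b$ from $|a-b|$ to $\min(a+b,\,2d-a-b)$.
There are $B_{ab}$ such integers.
\end{proof}

\begin{ex}
For $d=2$ the row sums of $B$ are $3,4,3$. For $n=4$ we get
$3^2+4^2+3^2=34=36-2$, as expected of an intersection of two quadrics
in $\PP^7$.
\end{ex}

\begin{thebibliography}{BGM2}

\bibitem[BCKS]{bcks} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, D.~van
Straten, {\em Mirror symmetry and toric degenerations of partial flag
manifolds}, Acta Math. 184 (2000), 1--39.

\bibitem[BGM1]{bgm1} P.~Belmans, S.~Galkin, S.~Mukhopadhyay, {\em Graph
potentials and symplectic geometry of moduli spaces of vector bundles},
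arXiv:2206.11584.

\bibitem[BGM2]{bgm2} P.~Belmans, S.~Galkin, S.~Mukhopadhyay, {\em Can
one hear the shape of a lattice random walk?}, arXiv:2610.08348.

\bibitem[Bu]{bu} W.~Buczy\'nska, {\em Phylogenetic toric varieties on
graphs}, J. Algebraic Combin. 35 (2012), 421--460.

\bibitem[BW]{bw} W.~Buczy\'nska, J.~A.~Wi\'sniewski, {\em On
phylogenetic trees -- a geometer's view}, arXiv:math/0601357. Published
as {\em On geometry of binary symmetric models of phylogenetic trees},
J. Eur. Math. Soc. 9 (2007), 609--635.

\bibitem[CLS]{cls} D.~Cox, J.~Little, H.~Schenck, {\em Toric
varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[Ei]{eisenbud} D.~Eisenbud, {\em Commutative algebra with a
view toward algebraic geometry}, Graduate Texts in Mathematics 150,
Springer, 1995.

\bibitem[EH]{eh} L.~Escobar, M.~Harada, {\em Wall-crossing for
Newton--Okounkov bodies and the tropical Grassmannian},
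arXiv:1912.04809.

\bibitem[ES]{es} S.~N.~Evans, T.~P.~Speed, {\em Invariants of some
probability models used in phylogenetic inference}, Ann. Statist. 21
(1993), 355--377.

\bibitem[FPRR]{fprr} C.~G.~Fernandes, J.~C.~de Pina, J.~L.~Ram\'irez
Alfons\'in, S.~Robins, {\em Cubic graphs, their Ehrhart
quasi-polynomials, and a scissors congruence phenomenon},
arXiv:1802.07164.

\bibitem[Ha]{ha} R.~Hartshorne, {\em Connectedness of the Hilbert
scheme}, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem[Il]{ilten} N.~O.~Ilten, {\em Mutations of Laurent polynomials
and flat families with toric fibers}, SIGMA 8 (2012), 047.

\bibitem[Ma]{manon} C.~Manon, {\em The algebra of conformal blocks},
J. Eur. Math. Soc. 20 (2018), 2685--2715.

\bibitem[Ro]{ro} D.~F.~Robinson, {\em Comparison of labeled trees with
valency three}, J. Combin. Theory Ser. B 11 (1971), 105--119.

\bibitem[SS]{ss} B.~Sturmfels, S.~Sullivant, {\em Toric ideals of
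phylogenetic invariants}, J. Comput. Biol. 12 (2005), 204--228.

\bibitem[SX]{sx} B.~Sturmfels, Z.~Xu, {\em Sagbi bases of Cox--Nagata
rings}, J. Eur. Math. Soc. 12 (2010), 429--459.

\bibitem[Wa]{wa} Y.~Wakabayashi, {\em Spin networks, Ehrhart
quasipolynomials, and combinatorics of dormant indigenous bundles},
Kyoto J. Math. 59 (2019).

\end{thebibliography}

\end{document}
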